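# A short proof of the Collevecchio–Tarrès range bound for once-reinforced random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collevecchio and Tarrès bounded the probability that once-reinforced random walk on $\mathbb Z^d$ visits at most $uN^{d/(d+2)}$ sites in $N$ steps. We show that the reinforcement can be handled by one application of the arithmetic–geometric mean inequality to the probability of a path. This reduces their theorem in a few lines to the case of simple random walk, for which they quote the Donsker–Varadhan theorem. We also prove that case in about a page from the Faber–Krahn inequality.

## 1. The theorem and what is new

Fix $a>0$. Once-reinforced random walk $(X_N)$, introduced by Davis [5], starts at the root $0$ of a locally finite graph. At each step it crosses an incident edge chosen with probability proportional to its weight. The weight is $1$ if the edge has been crossed before and $a$ otherwise. Write $P_a$ for its law, so that $P=P_1$ is simple random walk. Let $R_N=\{X_0,\dots,X_N\}$. This walk is the jump chain of the process in [4], where $R_N$ is written $\mathfrak R_{\tau_N}$.

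Let $\kappa$ be the principal Dirichlet eigenvalue of $-\frac1{2d}\Delta$ in the ball of volume one in $\mathbb R^d$. Throughout,

$$
n=N^{d/(d+2)},\qquad 
\psi_d=\min_{u>0}\bigl(u+\kappa u^{-2/d}\bigr)=\frac{d+2}{2}\Bigl(\frac{2\kappa}{d}\Bigr)^{d/(d+2)}. \tag{1}
$$

This is the constant in the theorem of Donsker and Varadhan [8] (see also [6, Section 1]):

$$
\lim_{N\to\infty}n^{-1}\log E\bigl[e^{-|R_N|}\bigr]=-\psi_d. \tag{2}
$$

**Theorem 1** (Collevecchio–Tarrès [4, Theorem 1.1]). *Consider the walk on $\mathbb Z^d$. Let $a,u>0$, and let $p>1$ satisfy $p(1-a)<1$. Put*

$$
\nu=\begin{cases}
\dfrac{p-1}{p}(\psi_d-u)+\dfrac{2du}{p}\log\bigl(1-p(1-a)\bigr),& a<1,\\[2mm]
\psi_d-u-du\log a,& a\ge1.
\end{cases}
$$

*Then*

$$
P_a(|R_N|\le un)\le e^{-(\nu-\eta_N)n},
$$

*where the sequence $\eta_N\to0$ depends only on $d$ and $u$. In particular, the error is uniform in $a$ and $p$.*

For fixed $a$ and $p$, the rate $\nu$ is positive when $u$ is small.

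In [4], $\psi_d$ enters as the constant in (2), but its closed form is misquoted. Section 4 shows that the printed formula would make the statement false, and that (1) is the largest constant for which it is true.

**Previous work.** The only earlier proof I know is that of [4]. It has four stages:

1. It embeds the walk in continuous time and derives a change of measure involving the time spent next to uncrossed edges.
2. It shows, through a system of differential equations, that the increments of this time between first crossings are independent exponential variables.
3. It applies Hölder's inequality and the resulting Gamma moment generating function.
4. It invokes (2), whose original proof rests on large deviation theory for occupation measures.

Bou-Rabee and Peres [2] have since proved that $E_a|R_N|\ge c(aN)^{d/(d+1)}$ for $a\le1$, with a lower-tail bound $\exp(-c(aN)^{(d-1)/(d+1)})$. This says more about the typical range. Their tail bound has a smaller exponential scale and unspecified constants, so it does not contain Theorem 1.

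**What is new.** Lemma 2 below replaces stages 1–3. I keep from [4] the idea of comparing with simple random walk through Hölder's inequality. The new observation is that the other factor in Hölder's inequality can be taken to be *another once-reinforced walk*. Its total mass is one, so no exponential moment has to be computed. Continuous time, stopping times and differential equations all disappear, and the rate for $a<1$ improves.

For a reader who accepts (2), as [4] does, Section 2 is the whole proof. Section 3 removes stage 4 as well. The complete argument then uses just one non-elementary result, the classical **Faber–Krahn inequality** [3, Chapter IV]: every nonzero, compactly supported Lipschitz function $G$ on $\mathbb R^d$ satisfies

$$
\frac1{2d}\int|\nabla G|^2\ \ge\ \kappa\,\bigl(\operatorname{vol}\{G\ne0\}\bigr)^{-2/d}\int G^2. \tag{3}
$$

## 2. Removing the reinforcement

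**Lemma 2.** *On any locally finite graph, let $\Gamma$ be a set of $N$-step paths from the root, each using at most $M$ distinct edges.*

*(i) If $a\ge1$, then $P_a(\Gamma)\le a^MP(\Gamma)$.*

*(ii) If $p>1$ and $b:=1-p(1-a)>0$, then $P_a(\Gamma)\le (ab^{-1/p})^M\,P(\Gamma)^{1-1/p}$.*

*Proof.* Let the path $\gamma$ use $c(\gamma)$ distinct edges. Just before its $i$th step, let there be $s_i$ crossed and $t_i$ uncrossed edges at its current position. These numbers do not depend on $a$. By the definition of the walk,

$$
P_a(\gamma)=a^{c(\gamma)}\prod_{i=1}^N\frac1{s_i+at_i}.
$$

For $a\ge1$ each denominator is at least $s_i+t_i$, which gives (i).

For (ii), let $1/p+1/q=1$, so that $a=b/p+1/q$. By the arithmetic–geometric mean inequality,

$$
s+at=\frac{s+bt}{p}+\frac{s+t}{q}\ \ge\ (s+bt)^{1/p}(s+t)^{1/q}.
$$

The case $s=0$, $t=1$ shows that $ab^{-1/p}\ge1$. Applying the inequality to every denominator therefore gives

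$$
P_a(\gamma)\le (ab^{-1/p})^{M}\,P_b(\gamma)^{1/p}P(\gamma)^{1/q}\qquad(\gamma\in\Gamma).
$$

Sum over $\Gamma$, apply Hölder's inequality, and use $P_b(\Gamma)\le1$. ∎

*Proof of Theorem 1.* Let $\Gamma=\{|R_N|\le un\}$. For simple random walk,

$$
P(\Gamma)\le e^{-(\psi_d-u-\eta_N)n}, \tag{4}
$$

where $0\le\eta_N\to0$ depends only on $d$ and $u$. This is proved in Section 3. It also follows at once from (2) and Markov's inequality.

A set of at most $un$ sites of $\mathbb Z^d$ spans at most $dun$ edges, so Lemma 2 applies with $M=dun$. For $a\ge1$, part (i) and (4) give the theorem. For $a<1$, part (ii) and (4) give

$$
-\frac1n\log P_a(\Gamma)\ \ge\ \frac{p-1}{p}(\psi_d-u)+\frac{du}{p}\log b-du\log a-\eta_N.
$$

Since $\log a$ and $\log b$ are negative, the right side exceeds $\nu-\eta_N$. ∎

## 3. The simple random walk estimate

By (1), $\kappa u^{-2/d}\ge\psi_d-u$. Hence (4) follows from the next proposition.

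**Proposition 3.** *For each $u>0$,*

$$
\limsup_{N\to\infty}\ n^{-1}\log P(|R_N|\le un)\le-\kappa u^{-2/d}.
$$

The statement is a form of the Donsker–Varadhan upper bound and is not new. A union bound over all possible ranges would lose the constant, because there are exponentially many of them. We instead enclose each range in one of only $e^{o(n)}$ sets, each of which is nearly as hard to stay in as a ball of volume $un$.

Coarse graining followed by Faber–Krahn is a well-known strategy; see Sznitman [11], Antal [1], and Ding, Fukushima, Sun and Xu [6, 7]. The interpolation and truncation in Step 3 are also standard; for the latter see Grigor'yan [9].

*Proof.* Put $m=\lceil un\rceil$, $L=\lceil(\log m)^2\rceil$ and $\Lambda=\{-2m,\dots,2m\}^d$. Take $N$ large, so that $1\le L\le m$. Distances are in the supremum norm.

**Step 1: few enclosing sets.** Let $A\subset\mathbb Z^d$ be connected, with $0\in A$ and $|A|\le m$. A tour around a spanning tree lists all sites of $A$ in a nearest-neighbour sequence with fewer than $2m$ terms. Cut this sequence into pieces of at most $L$ terms. This shows that $A$ is covered by $k=\lceil2m/L\rceil$ cubes

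$$
Q_i=x_i+\{-L,\dots,L\}^d,\qquad x_i\in A,
$$

with repetitions allowed.

In each cube not contained in $A$, mark one site outside $A$. Let $B$ be the union of the cubes with all marked sites removed. Then $A\subset B\subset\Lambda$, and

$$
\text{every site outside }A\text{ is within distance }2L\text{ of a site outside }B. \tag{5}
$$

Indeed, a site of $B\setminus A$ lies in a cube not contained in $A$, and that cube has a marked site.

The set $B$ is determined by $k$ centres and at most $k$ marks, all in $\Lambda$. As $A$ varies, the number of sets $B$ obtained is therefore at most

$$
(|\Lambda|+1)^{2k}=e^{O(m/\log m)}=e^{o(n)}. \tag{6}
$$

**Step 2: staying in one set.** Fix $A$ and its enclosing set $B$. Let $K$ be the transition matrix of simple random walk restricted to $B$. It is symmetric and has nonnegative entries. Its operator norm, which we write as $1-\mu$, is thus an eigenvalue with an eigenvector $f\ge0$ satisfying $\|f\|_2=1$. Extend $f$ by zero to $\mathbb Z^d$. Then

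$$
\mu=\frac1{2d}\sum_{j=1}^d\|f(\cdot+e_j)-f\|_2^2, \tag{7}
$$

and

$$
P(R_N\subset B)=\langle \mathbf 1_{\{0\}},K^N\mathbf 1_B\rangle\le|\Lambda|^{1/2}e^{-\mu N}. \tag{8}
$$

It suffices to show, uniformly in $A$, that

$$
\mu\ge(\kappa-o(1))\,m^{-2/d}. \tag{9}
$$

Indeed, if $|R_N|\le un$ then $R_N$ lies in one of the sets counted in (6). Summing (8) over these sets and using $Nm^{-2/d}\sim u^{-2/d}n$ gives the proposition.

**Step 3: proof of (9).** We may assume $\mu\le\kappa m^{-2/d}$. Define the local oscillation

$$
w(x)=\max_{|v|_\infty\le2L}|f(x+v)-f(x)|.
$$

There are $(4L+1)^d$ such vectors $v$, and each is a sum of at most $2dL$ unit steps. By (7) and the triangle inequality,

$$
\|w\|_2\le(4L+1)^d\cdot 2dL\cdot\sqrt{2d\kappa}\;m^{-1/d}=:\varepsilon.
$$

The number $\varepsilon$ does not depend on $A$ and tends to $0$. Since $f$ vanishes outside $B$, property (5) gives

$$
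f\le w\quad\text{outside }A. \tag{10}
$$

Let $F\ge0$ be the multilinear interpolation of $f$ to $\mathbb R^d$. On a unit cell, $\partial_jF$ is a convex combination of the increments of $f$ along the $2^{d-1}$ edges parallel to $e_j$. Each coefficient has integral $2^{1-d}$ over the cell, and each edge belongs to $2^{d-1}$ cells. Jensen's inequality and (7) give

$$
\frac1{2d}\int|\nabla F|^2\le\mu. \tag{11}
$$

On the cell $x+[0,1)^d$, the function $F$ is a convex combination of the corner values, so $|F-f(x)|\le w(x)$. Put $U=A+[0,1)^d$, a set of volume at most $m$. By (10),

$$
\|F\|_{L^2(U^c)}\le2\varepsilon,\qquad 
\|F\|_{L^2(U)}\ge\|f\mathbf 1_A\|_2-\varepsilon\ge1-2\varepsilon.
$$

Now let $G=(F-h)_+$, where $h=2\sqrt{\varepsilon/m}$. Chebyshev's inequality on $U^c$ gives

$$
\operatorname{vol}\{G\neq0\}\le m+\frac{4\varepsilon^2}{h^2}=(1+\varepsilon)m.
$$

Since $0\le F\le G+h$, the triangle inequality on $U$ gives

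$$
\|G\|_2\ge\|F\|_{L^2(U)}-h\sqrt m\ge1-2\varepsilon-2\sqrt\varepsilon.
$$

Finally, $|\nabla G|\le|\nabla F|$ almost everywhere. For large $N$, (11) and (3) yield

$$
\mu\ge\kappa\bigl((1+\varepsilon)m\bigr)^{-2/d}\bigl(1-2\varepsilon-2\sqrt\varepsilon\bigr)^2,
$$

which is (9). ∎

The proof of Theorem 1 is now complete. It does not use the remaining two sections.

## 4. The constant $\psi_d$

**No larger constant is possible.** Suppose Theorem 1 holds at $a=1$, for every $u$, with $\psi'>0$ in place of $\psi_d$. For $\delta>0$, splitting according to the size of $R_N$ gives

$$
E\bigl[e^{-|R_N|}\bigr]\le e^{-\psi'n}+\sum_{j=1}^{\lceil\psi'/\delta\rceil}e^{-(j-1)\delta n}P(|R_N|\le j\delta n)
\le e^{-(\psi'-\delta-o(1))n}.
$$

By (2), and since $\delta$ is arbitrary, $\psi'\le\psi_d$.

**The formula printed in [4] is too large.** Both before their Theorem 1.1 and when quoting Donsker–Varadhan, the authors write the constant as

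$$
\widetilde\psi_d=\frac{d+2}{2}\cdot\frac{2\lambda_d}{d}\cdot\omega_d^{2/(d+2)}.
$$

Here $\omega_d$ is the volume of the ball of radius one, and $\lambda_d$ is the principal Dirichlet eigenvalue of $-\Delta/2$ in that ball. To agree with (1), the middle factor must read $(2\lambda_d/d^2)^{d/(d+2)}$.

The need for this correction can be checked directly. For the walk killed on leaving the cube $\{|x|_\infty<r\}$, the function $\prod_j\cos\frac{\pi x_j}{2r}$ is a positive eigenfunction with eigenvalue $\cos\frac{\pi}{2r}$. It is maximal at $0$, so the walk stays in the cube for $N$ steps with probability at least $(\cos\frac{\pi}{2r})^N$. Taking $r=\lfloor(un)^{1/d}/2\rfloor$ gives

$$
P(|R_N|\le un)\ge\exp\Bigl(-\bigl(\tfrac{\pi^2}{2}u^{-2/d}+o(1)\bigr)n\Bigr).
$$

Any valid constant is therefore at most

$$
\min_{u>0}\Bigl(u+\frac{\pi^2}2u^{-2/d}\Bigr)=\frac{d+2}2\Bigl(\frac{\pi^2}d\Bigr)^{d/(d+2)}.
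$$

On the other hand, comparing the unit ball with its circumscribed and inscribed cubes gives $\lambda_d\ge d\pi^2/8$ and $\omega_d\ge(4/d)^{d/2}$. Hence, in every dimension,

$$
\widetilde\psi_d\ \ge\ \frac{d+2}2\cdot\frac{\pi^2}4\Bigl(\frac4d\Bigr)^{d/(d+2)}>\ \frac{d+2}2\Bigl(\frac{\pi^2}d\Bigr)^{d/(d+2)}.
$$

The argument of [4] uses the constant only through (2), so the result it establishes is Theorem 1 as stated here.

## 5. Non-amenable graphs

Lemma 2 also gives [4, Theorem 1.2], stated here in discrete time, with an explicit interval of parameters. As in [4], the input is that

$$
P(X_N=0)\le\rho^N\quad\text{for all }N,\text{ for some }\rho<1. \tag{12}
$$

This holds on every non-amenable graph of bounded degree, with $\rho$ the spectral radius [10, Chapter 6].

**Corollary 4.** *Assume (12).*

*(a) If $|a^{-1}-1|<\sqrt{1-\rho}$, then*

$$
P_a(X_N=0)\le\Bigl(\frac{\rho}{1-(a^{-1}-1)^2}\Bigr)^{N/2}.
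$$

*This decays exponentially, so the walk is transient.*

*(b) For every $a>0$ there is $\delta>0$ such that, $P_a$-almost surely, there are only finitely many times $N$ at which $X_N=0$ and at most $\delta N$ distinct edges have been crossed.*

*Proof.* (a) The hypothesis implies $a>1/2$. Apply Lemma 2(ii) with $p=2$, $b=2a-1$ and $M=N$, and note that $b/a^2=1-(a^{-1}-1)^2>\rho$. Transience follows from the Borel–Cantelli lemma.

(b) Fix $p>1$ with $p(1-a)<1$. By Lemma 2(ii), the event at time $N$ has probability at most $\bigl((ab^{-1/p})^\delta\rho^{1-1/p}\bigr)^N$. This is summable for small $\delta$, and the Borel–Cantelli lemma applies again. ∎
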